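\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\title{Sharp Bounds on the Sensitivity of\\ Minterm-Cyclic and Other Transitive Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bool{\{0,1\}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty proved that the least sensitivity of a minterm-cyclic function on $n$
variables has order $n^{1/3}$, and that the least product of 0-sensitivity and
1-sensitivity has order $\sqrt n$. We find the sharp constants. We construct
cyclically invariant functions with sensitivity at most $(6n)^{1/3}+11$ for infinitely
many $n$, and with product at most $\sqrt{6n}+11$ for all large $n$. These bounds are
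asymptotically optimal among all transitive functions with a DNF or CNF of size
$2^{o(n^{1/3})}$ and $2^{o(\sqrt n)}$ respectively.

We also show that every nonconstant transitive function has sensitivity at least
$n^{1/5}$. We do not lower the exponent $1/3$ of the construction.
\end{abstract}

\section{Introduction}

The sensitivity of a Boolean function is the largest number of single-bit changes, at
one input, that alter its value. Huang \cite{huang} proved that it is polynomially
related to degree, and hence to block sensitivity. The exact relation remains unknown:
block sensitivity is at most quartic in sensitivity, and a recent construction
\cite{openai} shows that it can be superquadratic.

A function that depends on $n$ variables can have sensitivity $O(\log n)$
\cite{simon}, but symmetry forces much more. Tur\'an \cite{turan} proved a lower bound
of order $\sqrt n$ for graph properties and asked whether it extends to all transitive
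groups. Chakraborty \cite{chak} showed that it does not, by giving a cyclically
invariant function of sensitivity $\Theta(n^{1/3})$. He gave another with
$s^0(f)s^1(f)=\Theta(\sqrt n)$, answering a question of Kenyon and Kutin \cite{kk}, and
proved that both orders are optimal for minterm-transitive functions. What is left of
Tur\'an's question is the following.

\medskip
\noindent\textbf{\underline{Problem}:} \textit{How small can the sensitivity of a
nonconstant transitive function on $n$ variables be?}
\medskip

The answer is conjectured to have order $n^{1/3}$ (see \cite{ckp}). To our knowledge
Chakraborty's function is still the best example. For the best choice of its parameter
it has sensitivity at least about $(36n)^{1/3}$.

In Section 3 we construct cyclically invariant functions with sensitivity at most
$(6n)^{1/3}+11$, and others with $s^0(f)s^1(f)\le\sqrt{6n}+11$.

In Section 4 we prove that the constant 6 is optimal in both bounds. The proof covers
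every transitive group and every function with a DNF or CNF of size $2^{o(n^{1/3})}$
(size $2^{o(\sqrt n)}$ for the product). A minterm-cyclic function has a DNF of size at
most $n$, so both the upper and the lower bounds of \cite{chak} become asymptotically
exact for that class. The main step holds for all transitive functions: if $s^1(f)\le K$
and $f$ has a 1-certificate of size at most $K$, then
\[ s^0(f)\,K^2\ \ge\ (6-o(1))\,n \qquad\text{as } K\to\infty. \]

In Section 5 we prove $s(f)\ge n^{1/5}$ for every nonconstant transitive function. The
best exponent we know to have been stated is $1/6$. This part is a short deduction from
the work of Kulkarni and Tal \cite{kt} and Huang's theorem.

Our improvement of the construction is in the constant only, and the conjecture remains
open. Section 4 shows that a further asymptotic improvement, even in the constant, would
need a function whose DNFs and CNFs all have size $2^{\Omega(n^{1/3})}$.

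\section{Preliminaries}

\subsection{Definitions}

Let $f:\bool^n\to\bool$. We write $x^i$ for the word $x$ with bit $i$ flipped.
Logarithms are to base 2.

\begin{definition}
Position $i$ is \emph{sensitive} at $x$ if $f(x^i)\ne f(x)$. For $b\in\bool$, $s^b(f)$ is
the largest number of sensitive positions at a word $x$ with $f(x)=b$. The
\emph{sensitivity} is $s(f)=\max\{s^0(f),s^1(f)\}$.
\end{definition}

\begin{definition}
A \emph{partial assignment} $p$ gives values in $\bool$ to a set of positions, its
\emph{support}. Its \emph{size} is the size of the support. We write $p\subseteq x$ if
$x$ extends $p$, and call $p$ a \emph{1-certificate} if $p\subseteq x$ implies $f(x)=1$.
A \emph{conflict} of two partial assignments is a position to which they give different
values.
\end{definition}

\begin{definition}
A \emph{DNF of size $T$} for $f$ is a list of $T$ 1-certificates such that every word in
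$f^{-1}(1)$ extends one of them. A \emph{CNF} for $f$ is a DNF for $1-f$. We write $T(f)$
for the least size of a DNF or CNF for $f$.
\end{definition}

\begin{definition}
The function $f$ is \emph{transitive} if it is invariant under a transitive group $G$ of
permutations of the positions, and \emph{cyclically invariant} if the group of cyclic
shifts is such a group. For $\pi\in G$ the \emph{shift} $p^\pi$ is defined by
$p^\pi(\pi(i))=p(i)$.
\end{definition}

Shifts of 1-certificates are 1-certificates. If $\pi$ is uniform in $G$, then for each
$i$ both $\pi(i)$ and $\pi^{-1}(i)$ are uniformly distributed positions.

\begin{definition}[\cite{chak}]
For a nonempty partial assignment $p$ and a transitive group $G$, let $p^G$ be the
function that is 1 exactly on the words extending a shift of $p$. Such functions are
called \emph{minterm-transitive}. For the group of cyclic shifts we write $p^{cyc}$ and
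say \emph{minterm-cyclic}.
\end{definition}

\begin{definition}
The \emph{degree} $\deg(f)$ is the degree of the real multilinear polynomial equal to
$f$ on $\bool^n$. A \emph{maxonomial} is the set of variables of a monomial of degree
$\deg(f)$ with nonzero coefficient.
\end{definition}

\subsection{Previous Results}

We use three published theorems. The first is Huang's theorem \cite{huang}, in the
refined form given in \cite{abkrt}.

\begin{theorem}\label{huang}
Every nonconstant Boolean function satisfies $\deg(f)\le s^0(f)s^1(f)$.
\end{theorem}

\begin{theorem}[Simon \cite{simon}]\label{simon}
If $f:\bool^n\to\bool$ is not identically 0, then $|f^{-1}(1)|\ge 2^{\,n-s^1(f)}$.
\end{theorem}

\begin{theorem}[Nisan and Szegedy \cite{ns}]\label{ns}
If $h:\bool^m\to\bool$ is 0 at $0^m$ and 1 at every word of weight one, then
$m\le 2\deg(h)^2$.
\end{theorem}

We also use an observation of Nisan and Smolensky (see \cite{bdw}).

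\begin{lemma}\label{maxo}
Let $H$ be a maxonomial of a nonconstant function $f$. Every partial assignment whose
support avoids $H$ extends to a word on which $f$ is 0.
\end{lemma}

\begin{proof}
Extend it arbitrarily to all positions outside $H$. No other monomial contains $H$, so
the restricted polynomial has the same nonzero coefficient on $H$. It is therefore not
constant.
\end{proof}

Chaubal and G\'al \cite{cg} extended the $\Omega(n^{1/3})$ bound of \cite{chak} to
several classes of transitive functions defined through their DNFs or CNFs, among them
functions with sparse DNFs. Their bounds are tight up to constant factors.

For arbitrary transitive functions, \cite{ckp} records $s(f)=\Omega(n^{1/12})$. The bound
$\deg(f)=\Omega(n^{1/3})$ from the work of Kulkarni and Tal \cite{kt}, together with
Theorem~\ref{huang}, gives $\Omega(n^{1/6})$. Kulkarni and Tal also showed that the
exponent $1/3$ would follow if block sensitivity were at most quadratic in sensitivity.
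By \cite{openai} that hypothesis is false.

The closest earlier work on constants concerns block sensitivity. Ambainis and Sun
\cite{as} built functions from certificates that conflict pairwise in three positions.
Ambainis and Pr\=usis \cite{ap} proved a matching lower bound on certificate size by
counting conflicts among the certificates of disjoint sensitive blocks. We take the
threshold of three conflicts, and the idea of counting conflicts, from these two papers.
In our setting the shifts of a certificate overlap, and we cannot pass to disjoint ones
without losing the constant. Lemmas~\ref{config} and~\ref{main} deal with this.

\section{The new functions}

\begin{theorem}\label{up1}
If $n=36j^3$ with $j\ge6$ an integer, there is a minterm-cyclic function $f$ on $n$
variables with $s(f)\le(6n)^{1/3}+11$. For every large $n$ there is one with
$s(f)\le(12n)^{1/3}+O(1)$.
\end{theorem}

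\begin{theorem}\label{up2}
For every $n\ge200$ there is a minterm-cyclic function $f$ on $n$ variables with
$s^0(f)=1$ and $s^1(f)\le\sqrt{6n}+11$.
\end{theorem}

We first define an auxiliary function $g$ from a pattern whose nearby shifts conflict
three times. The function $f$ will be an OR of interleaved copies of $g$.

\medskip
\noindent\textbf{The auxiliary function}
\medskip

Let $t\ge6$ be an integer and put $D=3t^2-2t$. Writing $*$ for an unassigned position,
define a partial assignment on $\{0,1,\dots,3t^2\}$ by
\[
p\;=\;1^{3t}\ 000110\ *^{t-6}\ \bigl(0\,*^{t-1}\bigr)^{3t-4}\ 0 .
\]
Thus $p$ is 1 on $0,\dots,3t-1$, reads $000110$ on $3t,\dots,3t+5$, and is 0 at every
multiple of $t$ from $3t$ to $3t^2$. Its size is $6t+3$. For $N>3t^2$ we regard $p$ as a
partial assignment on $\Z_N$ and let $g=p^{cyc}$, a function of $N$ variables.

\begin{claim}\label{three}
For $1\le u\le D$ there are three integers $i$ such that $p(i)$ and $p(i-u)$ are both
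defined and are different.
\end{claim}

\begin{proof}
For $u=1$ take $i=3t,\,3t+3,\,3t+5$. For $u=2$ take $i=3t,\,3t+1,\,3t+3$.

For $3\le u\le 3t$ take $i=3t,\,3t+1,\,3t+2$. Then $p(i)=0$, and $p(i-u)=1$ because
$0\le i-u<3t$.

For $3t<u\le D$ take the three multiples of $t$ in the interval $[u,u+3t-1]$. They are
larger than $3t$ and smaller than $3t^2+t$, so $p(i)=0$. Again $0\le i-u<3t$, so
$p(i-u)=1$.
\end{proof}

\begin{claim}\label{gsens}
We have $s^1(g)\le 6t+3$ and $s^0(g)\le\max\{1,\lfloor N/(D+1)\rfloor\}$.
\end{claim}

\begin{proof}
If $g(x)=1$, then $x$ extends a shift of $p$, and only the $6t+3$ positions of that shift
can be sensitive.

Let $g(x)=0$. For each sensitive position $i$ choose $a_i\in\Z_N$ such that $x^i$ extends
the shift of $p$ by $a_i$. The word $x$ disagrees with that shift exactly at $i$. Hence
for two sensitive positions $i\ne i'$ we have $a_i\ne a_{i'}$, and the two shifts can
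conflict only at $i$ and $i'$. By Claim~\ref{three}, the distance between $a_i$ and
$a_{i'}$ on the cycle is at least $D+1$. So if there are at least two sensitive
positions, there are at most $N/(D+1)$.
\end{proof}

\medskip
\noindent\textbf{The new function}
\medskip

Let $n=mN$ with $m\ge1$ and $N\ge200$. Take the least positive integer $t$ with
$6t^2-4t+1\ge N$. Then $t\ge7$, and minimality gives
\begin{equation}\label{tbound}
N>6t^2-16t+11>\max\bigl\{3t^2,\ 6(t-\tfrac43)^2\bigr\}.
\end{equation}
In particular $g$ is defined. Put
\[
f(x_0,\dots,x_{n-1})=\bigvee_{c=0}^{m-1} g\bigl(x_c,\,x_{c+m},\,\dots,\,x_{c+(N-1)m}\bigr).
\]

\begin{claim}\label{fsens}
The function $f$ is minterm-cyclic, with $s^0(f)\le m$ and $s^1(f)\le\sqrt{6N}+11$.
\end{claim}

\begin{proof}
Define $p'$ on $\Z_n$ by $p'(mi)=p(i)$. The shift of $p'$ by $c+ma$, where $0\le c<m$, is
the shift of $p$ by $a$ placed on the residue class $c$ modulo $m$. So $f=(p')^{cyc}$.
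It follows that $s^1(f)\le6t+3$, which is less than $\sqrt{6N}+11$ by \eqref{tbound}.

Since $N\le2D+1$, Claim~\ref{gsens} gives $s^0(g)\le1$. At a word where $f$ is 0 all $m$
copies of $g$ are 0, and each contributes at most one sensitive position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{up1}]
For $n=36j^3$ apply Claim~\ref{fsens} with $m=6j$ and $N=6j^2$. Here
$m=\sqrt{6N}=(6n)^{1/3}$.

For general large $n$ use $g$ itself, with $N=n$ and $t=\lceil(n/18)^{1/3}\rceil$. By
Claim~\ref{gsens}, $s^1(g)\le6t+3$ and $s^0(g)\le18t^3/(3t^2-2t)=6t+O(1)$. Finally,
$6t=(12n)^{1/3}+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{up2}]
Apply Claim~\ref{fsens} with $m=1$. The function is nonconstant, so $s^0(f)=1$.
\end{proof}

\section{Transitive functions with sparse DNFs have sensitivity at least
$(1-o(1))(6n)^{1/3}$}

\begin{theorem}\label{low}
Let $f$ be a nonconstant transitive function on $n$ variables, and let $n\to\infty$.
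\begin{enumerate}
\item[(a)] If $T(f)=2^{o(n^{1/3})}$, then $s(f)\ge(1-o(1))(6n)^{1/3}$.
\item[(b)] If $T(f)=2^{o(\sqrt n)}$, then $s^0(f)s^1(f)\ge(1-o(1))\sqrt{6n}$.
\end{enumerate}
\end{theorem}

The proof uses four lemmas. The first collects two standard facts about certificates
(compare \cite{cg,kt}).

\begin{lemma}\label{short}
Let $f$ be nonconstant.
\begin{enumerate}
\item[(a)] If $f$ has a DNF of size $T$, it has a 1-certificate of size at most
$s^1(f)+\log T$.
\item[(b)] If $f$ is transitive, every 1-certificate has size at least $n/\deg(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the shortest member of the DNF has size $k$, then Theorem~\ref{simon} gives
$T2^{n-k}\ge|f^{-1}(1)|\ge2^{n-s^1(f)}$.

(b) Fix a maxonomial $H$ and a 1-certificate of size $k$. By Lemma~\ref{maxo} the support
of every shift of the certificate meets $H$. For a uniformly random shift, the expected
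size of the intersection is $k|H|/n$. So $k|H|\ge n$.
\end{proof}

The second is Lov\'asz's partition argument \cite{lovasz}. Multigraphs have no loops, and
degrees count edges with multiplicity.

\begin{lemma}\label{partition}
Let $q$ be a positive integer. A multigraph with $v$ vertices and maximum degree less
than $3q$ has an induced subgraph with at least $v/q$ vertices and maximum degree at
most 2.
\end{lemma}

\begin{proof}
Split the vertices into $q$ classes, possibly empty, so that the number of edges inside
classes is least. Every vertex sends at most two edges into some class. It therefore
sends at most two into its own class, since otherwise moving it would be an improvement.
Take the largest class.
\end{proof}

The third lemma turns a family of overlapping certificates into one sensitive word.

\begin{lemma}\label{config}
Let $H$ be a maxonomial of a nonconstant function $f$, and let $p_1,\dots,p_\ell$ be
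1-certificates such that
\begin{enumerate}
\item[(i)] no position lies in three of the supports;
\item[(ii)] no position of $H$ lies in two of the supports;
\item[(iii)] each $p_j$ has at most two conflicts, in total, with the others.
\end{enumerate}
Then $s^0(f)\ge\ell$.
\end{lemma}

\begin{proof}
Call a position \emph{private} if it lies in exactly one support, and \emph{shared} if it
lies in two. Form a multigraph on $\{1,\dots,\ell\}$ with one edge $jj'$ for each
conflict of $p_j$ and $p_{j'}$. By (iii) its components are paths and cycles, a double
edge counting as a cycle. Orient the edges so that every vertex has out-degree at most
one.

Define a partial assignment $\rho$ on the shared positions. Where the two certificates
agree, $\rho$ takes their common value. At a conflict whose edge is oriented from $j$ to
$j'$, it takes the value of $p_{j'}$, and we say that $j$ \emph{yields} the position.
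Each index yields at most one position. By (i), each position is yielded by at most one
index.

By (ii) and Lemma~\ref{maxo}, some word extending $\rho$ has value 0. Among all such
words choose $x$ to agree with the certificates at as many private positions as possible.
We assign to each $j$ a position that is sensitive at $x$.

Suppose $x$ disagrees with $p_j$ at a private position $i$. Then $x^i$ still extends
$\rho$ and has one more agreement, so $f(x^i)=1$. Assign $i$ to $j$.

Otherwise $x$ can disagree with $p_j$ only at a position that $j$ yields. It must
disagree somewhere, because $f(x)=0$. So $j$ yields a position $i$ and
$p_j\subseteq x^i$. Again $f(x^i)=1$, and we assign $i$ to $j$.

The position assigned to $j$ is either private to $p_j$ or yielded by $j$. Hence the
$\ell$ positions are distinct.
\end{proof}

The last lemma finds such a family among random shifts. It makes no assumption on $T(f)$.

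\begin{lemma}\label{main}
Let $0<\varepsilon<1/3$, $q=\lceil\varepsilon^{-3}\rceil$ and $K\ge54q^2/\varepsilon$.
Let $f$ be a nonconstant transitive function on $n$ variables that has $s^1(f)\le K$ and
a 1-certificate of size at most $K$. Then
\[ s^0(f)\,K^2\ \ge\ (1-3\varepsilon)\,6n. \]
\end{lemma}

\begin{proof}
We may assume $s^0(f)K^2<6n$. Fix a maxonomial $H$. By Theorem~\ref{huang},
\[ |H|\le s^0(f)K<6n/K. \]
Let $p$ be the certificate, with $a$ ones and $b$ zeros, so that $a+b\le K$. Put
\[ M=\bigl\lceil 6(1-\varepsilon)qn/K^2\bigr\rceil \]
and let $p_1,\dots,p_M$ be independent uniformly random shifts of $p$. A fixed position
lies in the support of $p_j$ with probability at most $K/n$, and $(M-1)K/n\le6q/K$.

Let $\Gamma$ be the multigraph on $\{1,\dots,M\}$ in which two indices whose
certificates have $c$ conflicts are joined by $\min\{c,3\}$ edges. Call $j$ \emph{bad} if
one of the following three events occurs.

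\smallskip
(1) \emph{Some position in the support of $p_j$ lies in two other supports.} This has
probability at most
\[ K\binom{M-1}{2}\Bigl(\frac Kn\Bigr)^2\le\frac{18q^2}{K}. \]

(2) \emph{Some position of $H$ lies in the support of $p_j$ and in another support.} This
has probability at most
\[ |H|\cdot\frac Kn\cdot(M-1)\frac Kn\le\frac{36q}{K}. \]

(3) \emph{The degree of $j$ in $\Gamma$ is at least $3q$.} Condition on $p_j$. Another
random shift is 0 at a given position with probability $b/n$, and 1 with probability
$a/n$. Its expected number of conflicts with $p_j$ is therefore $2ab/n\le K^2/(2n)$. The
degree of $j$ is thus a sum of $M-1$ independent variables with values in $[0,3]$, and
its mean $\mu$ is at most $(M-1)K^2/(2n)\le3(1-\varepsilon)q$. Its variance is at most
$3\mu\le9q$. By Chebyshev's inequality the event has probability at most
\[ \frac{9q}{(3\varepsilon q)^2}\le\varepsilon. \]

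So each index is bad with probability at most $\varepsilon+54q^2/K\le2\varepsilon$. Fix
an outcome in which at least $(1-2\varepsilon)M$ indices are not bad. They induce a
subgraph of $\Gamma$ of maximum degree less than $3q$. Lemma~\ref{partition} gives a set
$I$ of at least $(1-2\varepsilon)M/q$ of them that induces maximum degree at most 2.

No pair in $I$ is joined by three edges, so within $I$ the edges count the conflicts
exactly. Hence the certificates $p_j$, $j\in I$, satisfy condition (iii) of
Lemma~\ref{config}. They satisfy (i) and (ii) because events (1) and (2) fail for every
$j\in I$. Therefore
\[ s^0(f)\ge|I|\ge(1-2\varepsilon)(1-\varepsilon)\frac{6n}{K^2}
\ge(1-3\varepsilon)\frac{6n}{K^2}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
Replacing $f$ by $1-f$ if necessary, assume that $f$ has a DNF of size $T=T(f)$.

(a) Let $\sigma=\max\{s(f),n^{1/3}\}$ and $K=\sigma+\log T=(1+o(1))\sigma$. By
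Lemma~\ref{short}(a) the function has a 1-certificate of size at most $K$. Since
$K\to\infty$, Lemma~\ref{main} applies with every fixed $\varepsilon$ once $n$ is large.
It gives $\sigma^3\ge s^0(f)\sigma^2\ge(6-o(1))n$. Thus $\sigma>n^{1/3}$ for large $n$,
and so $\sigma=s(f)$.

(b) Let $K=s^1(f)+\log T$. Again $f$ has a 1-certificate of size at most $K$. If
$K\le\sqrt n/3$, then Theorem~\ref{huang} and Lemma~\ref{short}(b) give
\[ s^0(f)s^1(f)\ge\deg(f)\ge n/K\ge3\sqrt n>\sqrt{6n}. \]
If $K>\sqrt n/3$, then $K=(1+o(1))s^1(f)$, and Lemma~\ref{main} gives
\[ \bigl(s^0(f)s^1(f)\bigr)^2\ge s^0(f)s^1(f)^2\ge(6-o(1))n. \qedhere \]
\end{proof}

A minterm-cyclic function has $T(f)\le n$. Together with Theorems~\ref{up1}
and~\ref{up2}, this gives the exact constants.

\begin{corollary}\label{exact}
With minima taken over the minterm-cyclic functions on $n$ variables,
\[
\liminf_{n\to\infty}\frac{\min s(f)}{n^{1/3}}=6^{1/3}
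\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\min s^0(f)s^1(f)}{\sqrt n}=\sqrt6 .
\]
\end{corollary}

Theorem~\ref{low}(a) also covers $p^G$ whenever $p$ has $2^{o(n^{1/3})}$ distinct shifts.
With no bound on the number of shifts we obtain a smaller constant.

\begin{corollary}\label{allmt}
Every minterm-transitive function has $s(f)\ge(1-o(1))(3n/2)^{1/3}$.
\end{corollary}

\begin{proof}
If $f=p^G$, then $p$ has size at most $2s^1(f)$ \cite{chak}. Indeed, extend $p$ by giving
all other positions the value that is less frequent in $p$. Then every position carrying
the other value is sensitive.

Apply Lemma~\ref{main} with $K=\max\{2s(f),n^{1/3}\}$. As $s^0(f)\le K/2$, we get
$K^3\ge(12-o(1))n$. Hence $K=2s(f)$ for large $n$, and the bound follows.
\end{proof}

\section{All transitive functions have sensitivity at least $n^{1/5}$}

\begin{theorem}\label{fifth}
If $f$ is a nonconstant transitive function on $n$ variables and $f(0^n)=0$, then
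$n\le s^0(f)^2s^1(f)^3$. Consequently every nonconstant transitive function has
$s(f)\ge n^{1/5}$.
\end{theorem}

Up to a constant factor, the following lemma is a consequence of the results of Kulkarni
and Tal \cite{kt} on fractional block sensitivity. We include a direct proof, which
removes the constant by the standard device of iterated composition.

\begin{lemma}\label{weight}
Let $f$ be transitive with $f(0^n)=0$, and suppose $f(x)=1$ for a word $x$ of weight $w$.
Then $n\le w\deg(f)^2$.
\end{lemma}

\begin{proof}
Put $d=\deg(f)$, $m=\lceil n/w\rceil\le2n/w$ and $L=\lceil\log n\rceil+11$. Let
$S_1,\dots,S_m$ be independent uniformly random shifts of the set of ones of $x$. A fixed
position lies in $L$ or more of them with probability at most
\[ \binom mL\Bigl(\frac wn\Bigr)^L\le\frac{2^L}{L!}\le\Bigl(\frac{2e}{L}\Bigr)^L
\le2^{-L}<\frac1n. \]
So we can fix the shifts in such a way that no position lies in $L$ of them.

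Define $h:\bool^m\to\bool$ by $h(y)=f(z)$, where $z_i$ is the OR of the bits $y_j$ with
$i\in S_j$. Then $\deg(h)\le Ld$, $h(0^m)=0$, and $h$ is 1 on every word of weight one.
Theorem~\ref{ns} gives $m\le2L^2d^2$, and hence
\begin{equation}\label{loglossy}
n\le2(\log n+12)^2\,w\,d^2 .
\end{equation}

Now let $f_1=f$, and let $f_k$ be $f$ applied to $n$ copies of $f_{k-1}$ on disjoint sets
of variables. The function $f_k$ has $n^k$ variables and degree at most $d^k$. It is
transitive, since the group of $f$ permutes the copies transitively and the group of
$f_{k-1}$ acts within each copy. It is 0 at the all-zero word and 1 at a word of weight
$w^k$. Applying \eqref{loglossy} to $f_k$ gives $n^k\le2(k\log n+12)^2(wd^2)^k$. Take
$k$th roots and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fifth}]
Let $x$ have the least weight $w$ among the words with $f(x)=1$. Every 1 of $x$ is
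sensitive, so $w\le s^1(f)$. Lemma~\ref{weight} and Theorem~\ref{huang} give
$n\le s^1(f)\bigl(s^0(f)s^1(f)\bigr)^2$. If $f(0^n)=1$, apply this to $1-f$.
\end{proof}

\section{Open Problems}

For arbitrary transitive functions the exponent now lies between $1/5$ and $1/3$.
Constants bear directly on this gap. Sensitivity is submultiplicative under composition,
so a single transitive function with $s(f)^3<n$ would give, through the iterates $f_k$
above, a family with exponent below $1/3$. Corollary~\ref{allmt} shows that no large
minterm-transitive function can serve.

\medskip
\noindent\textbf{Problem:} Does every nonconstant transitive function satisfy
$s(f)\ge(1-o(1))(6n)^{1/3}$?
\medskip

Two smaller questions remain. For minterm-transitive functions with exponentially many
shifts, we do not know whether the constant $3/2$ of Corollary~\ref{allmt} can be raised
to 6. For minterm-cyclic functions with $n$ prime, interleaving is unavailable, and our
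bounds place the constant between 6 and 12.

\begin{thebibliography}{99}

\bibitem{abkrt} S. Aaronson, S. Ben-David, R. Kothari, S. Rao and A. Tal.
Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem.
In \emph{Proc.\ STOC}, 2021. arXiv:2010.12629.

\bibitem{ap} A. Ambainis and K. Pr\=usis.
A tight lower bound on certificate complexity in terms of block sensitivity and
sensitivity. ECCC TR14-027, 2014.

\bibitem{as} A. Ambainis and X. Sun.
New separation between $s(f)$ and $bs(f)$. arXiv:1108.3494, 2011.

\bibitem{bdw} H. Buhrman and R. de Wolf.
Complexity measures and decision tree complexity: a survey.
\emph{Theoret.\ Comput.\ Sci.} 288 (2002), 21--43.

\bibitem{chak} S. Chakraborty.
On the sensitivity of cyclically-invariant Boolean functions.
\emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 13:4 (2011), 51--60. arXiv:cs/0501026.

\bibitem{ckp} S. Chakraborty, C. Kayal and M. Paraashar.
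Separations between combinatorial measures for transitive functions.
\emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 27:2 (2025). arXiv:2103.12355.

\bibitem{cg} S. Chaubal and A. G\'al.
Tight bounds on sensitivity and block sensitivity of some classes of transitive
functions. ECCC TR20-134, 2020.

\bibitem{huang} H. Huang.
Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture.
\emph{Ann.\ of Math.} 190 (2019), 949--955.

\bibitem{kk} C. Kenyon and S. Kutin.
Sensitivity, block sensitivity, and $\ell$-block sensitivity of Boolean functions.
\emph{Inform.\ and Comput.} 189 (2004), 43--53.

\bibitem{kt} R. Kulkarni and A. Tal.
On fractional block sensitivity.
\emph{Chicago J.\ Theoret.\ Comput.\ Sci.} (2016), Article 8.

\bibitem{lovasz} L. Lov\'asz.
On decomposition of graphs. \emph{Studia Sci.\ Math.\ Hungar.} 1 (1966), 237--238.

\bibitem{ns} N. Nisan and M. Szegedy.
On the degree of Boolean functions as real polynomials.
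\emph{Comput.\ Complexity} 4 (1994), 301--313.

\bibitem{openai} OpenAI.
A superquadratic separation between sensitivity and block sensitivity.
Preprint, September 2026. \texttt{github.com/openai/math}.

\bibitem{simon} H.-U. Simon.
A tight $\Omega(\log\log n)$-bound on the time for parallel RAM's to compute
nondegenerated Boolean functions. In \emph{Proc.\ FCT}, LNCS 158 (1983), 439--444.

\bibitem{turan} G. Tur\'an.
The critical complexity of graph properties.
\emph{Inform.\ Process.\ Lett.} 18 (1984), 151--153.

\end{thebibliography}

\end{document}
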